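# Common classical noise barely changes the entanglement thresholds of N-qubit GHZ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three qubits in a noisy GHZ state are known to retain some entanglement under a common transverse random telegraph noise. We determine how much white noise this entanglement tolerates, for every number $N\ge3$ of qubits and every common classical noise along the same axis. When $N$ is a multiple of four, the full-separability threshold keeps its initial value exactly, at all times. Otherwise it changes by a relative amount of at most $2^{3-N}$. The threshold for genuine multipartite entanglement tends exponentially to $1/2$, as it does without dephasing. For three qubits both long-time thresholds are obtained in closed form. The partial-transpose threshold instead grows by a factor of order $\sqrt N$, so the noise produces permanent bound entanglement. We also evaluate the discord of dephased pure GHZ states exactly, and show that W states are more robust than previously reported.

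## I. Introduction

Multipartite entanglement is useful only as long as it withstands noise. A fluctuating field shared by all the qubits of a register is a common source of errors, and it need not destroy all their entanglement.

Buscemi and Bordone [1] showed this for three qubits under random telegraph noise (RTN). They considered a GHZ state of weight $r$ mixed with white noise. At long times its negativity survives for $r>1/(1+2\sqrt2)$, and a fidelity witness certifies genuine tripartite entanglement for $r>3/4$. They evaluated the discord numerically and reported that W states lose both entanglement and discord. Kenfack *et al.* [2] extended the analysis to four qubits, where the witness needs $r\gtrsim0.82$.

Carnio, Buchleitner and Gessner [3] solved the collective dephasing map for all $N$. They found states with time-invariant entanglement, and sufficient conditions for W states to stay entangled. Ali [4] studied the freezing of genuine entanglement for few qubits by semidefinite programming. Bound entanglement is known to appear transiently under local noise [5], and persistently for two collectively dephased qutrits [6]. To our knowledge, the separability thresholds of the dephased $N$-qubit GHZ state have not been determined.

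In this paper we obtain these thresholds, either exactly or up to exponentially small errors. The main tools are witnesses that commute with the noise, so that one evaluation covers all times and all noise spectra. This includes the $1/f^\alpha$ noise left open in Ref. [1].

Section II introduces the correlation measures and Sec. III the model. Section IV presents the results, and Sec. V concludes. The longer proofs are in the appendices.

## II. Quantum correlation measures in multipartite systems

### A. Multipartite quantum discord

For a permutation-invariant state we use

$$\mathcal D(\rho)=S(\rho_{1\dots N-1})-S(\rho)+\min\sum_jp_jS(\rho_{N|j}).\tag{1}$$

The minimum runs over product projective measurements on the first $N-1$ qubits, with outcomes $j$. For $N=3$ this is the genuine tripartite discord of Ref. [7], in the form used in Ref. [1].

### B. Separability and negativity

A state is *fully separable* if it is a mixture of $N$-fold product states. It is *biseparable* if it is a mixture of pure states, each of which is a product across some cut $A|B$. Otherwise it is *genuinely multipartite entangled* (GME).

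The negativity across a cut vanishes when the partial transpose $\rho^{\Gamma_B}$ is positive (PPT). An entangled state that is PPT across every cut is bound entangled. On $\mathbb C^2\otimes\mathbb C^3$, PPT is equivalent to separability [8].

### C. Entanglement witnesses

Let $X,Y,Z$ be the Pauli matrices of a qubit, and $\tau_x,\tau_y$ those of an auxiliary space. For three-component vectors define

$$q(\mathbf n)=n_z+i(n_x\tau_x+n_y\tau_y),\qquad m(\mathbf n_1,\dots,\mathbf n_N)=\tfrac12\mathrm{Tr}\,[q(\mathbf n_1)\cdots q(\mathbf n_N)].$$

For real unit vectors each $q$ lies in $SU(2)$, so $m$ is real and $|m|\le1$. Being multilinear, $m$ defines a traceless Hermitian operator $M$ through

$$\mathrm{Tr}\,[M\,A_1\otimes\dots\otimes A_N]=m(\mathbf a_1,\dots,\mathbf a_N),\qquad \mathbf a_j=\mathrm{Tr}\,[A_j(X,Y,Z)],\tag{2}$$

for arbitrary $2\times2$ matrices $A_j$. This operator has two properties.

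1. Every fully separable state satisfies $|\langle M\rangle|\le1$.
2. $M$ commutes with collective rotations about $z$, because such a rotation conjugates all the $q$'s by the same matrix.

For three qubits, $M=Z_1Z_2Z_3-\sum_{\rm cyc}Z_i(X_jX_k+Y_jY_k)$.

The ingredients of $M$ have a history. Quaternion products appear in Bell inequalities [9] and as tensors of unit spectral norm [10]. The symmetric part of $m$ is the Chebyshev form of Ref. [11], and witnesses based on correlation tensors were studied in Ref. [12]. Here these ideas provide a conserved witness.

## III. The model

Each qubit has the Hamiltonian $\varepsilon+\nu\eta(t)\sigma_x$ of Ref. [1], with the same $\eta(t)$ for all qubits. We allow $\eta$ to be any real stochastic process. After a Hadamard transformation on every qubit, the noise acts along $z$:

$$\rho(t)=\langle U_\phi\,\rho(0)\,U_\phi^\dagger\rangle_\eta,\qquad U_\phi=\mathrm{diag}(1,e^{i\phi})^{\otimes N},\qquad\phi=2\nu\int_0^t\eta(t')\,dt'.$$

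In this basis the GHZ-type state is

$$\rho(0)=r|G\rangle\langle G|+(1-r)2^{-N}I,\qquad |G\rangle=(|+\rangle^{\otimes N}+|-\rangle^{\otimes N})/\sqrt2 .$$

Let $P_k$ project onto the strings of Hamming weight $k$. Let $|D_k\rangle$ be their normalized uniform superposition and $D_k$ its projector. Averaging uniformly over $\phi$ gives $\rho_\infty=\sum_kP_k\rho(0)P_k$.

For RTN, the block $P_k\rho P_l$ is multiplied by the function $G_{2|k-l|}(t)$ of Ref. [1]. This tends to zero for $k\ne l$, so $\rho_\infty$ is the long-time state.

Set $b_k=2^{-N}\binom Nk$ and $|\phi\rangle=(|0\rangle+e^{i\phi}|1\rangle)/\sqrt2$. Then

$$\rho_\infty=r(T+C)+(1-r)2^{-N}I,\tag{3}$$

where

$$T=\sum_kb_kD_k=\int\frac{d\phi}{2\pi}\,(|\phi\rangle\langle\phi|)^{\otimes N},\qquad C=\sum_k(-1)^kb_kD_k=\int\frac{d\phi}{2\pi}\,(|\phi\rangle\langle\phi+\pi|)^{\otimes N}.\tag{4}$$

Let $r_{\rm sep}(t)$ and $r_{\rm bis}(t)$ be the largest $r$ for which $\rho(t)$ is fully separable and biseparable, respectively. The argument $\infty$ refers to $\rho_\infty$. Both steps of $\rho(0)\to\rho(t)\to\rho_\infty$ are mixtures of local unitaries. Hence, for either threshold,

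$$r(0)\le r(t)\le r(\infty).\tag{5}$$

The initial values are known [13,14]:

$$r_{\rm sep}(0)=\frac1{2^{N-1}+1},\qquad r_{\rm bis}(0)=\frac{2^{N-1}-1}{2^N-1}.$$

For a set $B$ of $m$ qubits, write $Z_B=\prod_{j\in B}Z_j$, and similarly $X_B$. We will need the overlap

$$c_k(m)=\langle D_k|Z_B|D_k\rangle .$$

It is the mean of $(-1)^{\sum_{j\in B}x_j}$ over strings $x$ of weight $k$, a normalized Krawtchouk polynomial.

## IV. Results

Throughout, $N\ge3$ and the noise process is arbitrary.

### A. GHZ-type states

#### 1. Full separability

**Result 1.** *At all times, including $t=\infty$,*

$$\frac1{2^{N-1}+1}\le r_{\rm sep}(t)\le\frac1{2^{N-1}+\cos(N\pi/2)} .\tag{6}$$

*In particular, the threshold is exactly constant when $N$ is a multiple of four. For three qubits, $r_{\rm sep}(\infty)=1/(1+2\sqrt3)$.*

The lower bound follows from Eq. (5). For the upper bound, expand $|G\rangle\langle G|$ into four tensor powers, each with coefficient $1/2$, and apply Eq. (2).

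- For $A=|\pm\rangle\langle\pm|$ we have $q=\pm i\tau_x$, so $m=\cos(N\pi/2)$.
- For $A=|\pm\rangle\langle\mp|$ we have $\mathbf a=(0,\mp i,1)$ and $q=1\pm\tau_y$, so $m=2^{N-1}$.

Since $M$ is traceless and conserved,

$$\mathrm{Tr}\,[M\rho(t)]=r\,[\,2^{N-1}+\cos(N\pi/2)\,]\quad\text{for all }t.$$

Full separability requires this to be at most 1, which proves Eq. (6). The three-qubit value is derived in Appendix B.

When $N$ is a multiple of four, the random robustness [15] therefore stays at $\max\{0,\,r(2^{N-1}+1)-1\}$, although the state itself evolves. For $N\equiv2\pmod4$ the same holds for the GHZ state with the opposite relative sign, which has $\langle M\rangle=-r(2^{N-1}+1)$.

#### 2. Genuine multipartite entanglement

The fidelity of $T+C$ with $|G\rangle$ is $4\sum_{k\,\rm even}b_k^2$, which is below $1/2$ for $N\ge5$. The fidelity witness of Refs. [1,2] then detects nothing in $\rho_\infty$, even at $r=1$. The actual threshold behaves very differently.

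**Result 2.** *At all times, including $t=\infty$,*

$$\frac{2^{N-1}-1}{2^N-1}\le r_{\rm bis}(t)\le\frac12+2N^{5/4}\,2^{-N/4}.\tag{7}$$

*With $\gamma_k=\max_{1\le m\le N-1}|c_k(m)|$, one also has*

$$r_{\rm bis}(t)\le\frac{u_N}{u_N+v_N}<1,\qquad u_N=\sum_kb_k^2(1+\gamma_k)-2^{-N},\qquad v_N=2\sum_{k\ \rm even}b_k^2(1-\gamma_k).\tag{8}$$

*For three qubits,*

$$r_{\rm bis}(\infty)=\frac1{1+s_*}\approx0.5507,\qquad s_*=\frac{12}{3+4\sqrt3+\sqrt{9+8\sqrt3}}.\tag{9}$$

Equations (7) and (8) are proved in Appendix A, and Eq. (9) in Appendix B.

Equation (7) shows that complete dephasing asymptotically costs no white-noise tolerance. Equation (8) is the useful bound for small $N$. For $N=4$ we have $\gamma=(1,\frac12,\frac13,\frac12,1)$, and the bound is $7/11$. For $N=5$ we have $\gamma=(1,\frac35,\frac15,\frac15,\frac35,1)$, and the bound is $73/118$.

#### 3. Negativity and bound entanglement

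**Result 3.** *The state $\rho_\infty$ is PPT across a cut with $|B|=m$ if and only if*

$$\frac{1-r}r\ge\max_{k:\ k+m\ \rm odd}\binom Nk\sqrt{1-c_k(m)^2}.\tag{10}$$

*It is bound entangled for $1/(1+2\sqrt3)<r\le1/(1+2\sqrt2)$ when $N=3$. When $N\ge4$, it is bound entangled throughout the nonempty interval*

$$\frac1{2^{N-1}+\cos(N\pi/2)}<r\le\frac1{1+\binom N{\lfloor N/2\rfloor}}.\tag{11}$$

To see this, use $X|\phi\rangle=e^{i\phi}|-\phi\rangle$ and $Z|\phi\rangle=|\phi+\pi\rangle$. The transpose of $|\phi\rangle\langle\phi|$ is then $X|\phi\rangle\langle\phi|X$, and that of $|\phi\rangle\langle\phi+\pi|$ is $-XZ|\phi\rangle\langle\phi+\pi|ZX$. Equation (4) gives

$$X_B\,\rho_\infty^{\Gamma_B}X_B=r\sum_kb_k\left[D_k+(-1)^{k+m}Z_BD_kZ_B\right]+(1-r)2^{-N}I .$$

Different values of $k$ act on orthogonal subspaces. The bracket is positive for even $k+m$. For odd $k+m$ its nonzero eigenvalues are $\pm\sqrt{1-c_k(m)^2}$. This proves Eq. (10), which for $N=3$ reproduces the negativity threshold of Ref. [1].

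The right side of Eq. (10) never exceeds the central binomial coefficient, so Result 1 gives Eq. (11). For $N=4$ the interval is $(1/9,1/7]$. For $N\ge5$ it is nonempty because $\binom N{\lfloor N/2\rfloor}+2<2^{N-1}$. The ratio of its endpoints grows as $\sqrt{\pi N/8}$.

The table lists the values of $r$ above which each method detects entanglement in $\rho_\infty$.

| $N$ | Negativity | Entanglement, this work | Fidelity witness | GME, this work |
|---|---|---|---|---|
| 3 | 0.261 | 0.224 (exact) | 3/4 | 0.551 (exact) |
| 4 | 1/7 | 1/9 (exact) | 14/17 | 7/11 |
| large | $\sim\sqrt{\pi N/2}\,2^{-N}$ | $\sim2^{1-N}$ (sharp) | no detection | $\to1/2$ (sharp) |

#### 4. Quantum discord

Let $h$ denote the binary entropy.

**Result 4.** *For $r=1$, at all times,*

$$\mathcal D(\rho)=S(\rho_{1\dots N-1})-S(\rho)\ \ge\ \mathcal D(\rho_\infty)=\sum_{k\ \rm even}2b_k\,h(k/N)\ \ge\ 1-\frac1N .\tag{12}$$

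The state $\rho(t)$ is supported on strings of even weight. Measuring $Z$ on $N-1$ qubits therefore leaves the last one pure, and the minimum in Eq. (1) is zero. The remaining difference of entropies is convex and invariant under $U_\phi$, which gives the first inequality.

In $\rho_\infty$, tracing out one qubit splits each $D_k$ into two pure states with probabilities $k/N$ and $1-k/N$. These are all orthogonal as $k$ runs over the even integers, which gives the sum. The last inequality follows from $h(p)\ge4p(1-p)$, because the mean of $k(N-k)$ over even-weight strings is $N(N-1)/4$.

For three qubits under RTN, put $g=|G_4(t)|$. The nonzero eigenvalues of $\rho$ are $\frac12\pm\frac14\sqrt{1+3g^2}$, and those of $\rho_{12}$ are $\frac12$ and $\frac14(1\pm g)$. Hence

$$\mathcal D=1+\tfrac12h\!\left(\tfrac{1+g}2\right)-h\!\left(\tfrac12+\tfrac14\sqrt{1+3g^2}\right),$$

which tends to $\frac34h(\frac13)\approx0.689$.

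### B. W-type states

Now replace $|G\rangle$ by the W state. In our basis it is symmetric, and each string of weight $k$ has the conserved probability $p_k=(N-2k)^2/(N2^N)$.

**Result 5.** *For every $N\ge4$, the W-type state is GME at all times if $r$ is close enough to 1. For $N=3$, its long-time state is fully separable but has nonzero discord for every $r>0$.*

For the first claim we use a known moment condition [16]. Suppose that $\rho_\infty$ is biseparable at $r=1$. Its pure components are then symmetric and products across a cut, so they have the form $|\mathbf n\rangle^{\otimes N}$ (see step 3 of Appendix A, with $\delta=0$).

Thus $p_k$ is an average of $w^k(1-w)^{N-k}$ over $w\in[0,1]$, and the Cauchy–Schwarz inequality gives $p_1^2\le p_0p_2$. This reads $(N-2)^2\le|(N-2)^2-4|$, which is false for $N\ge4$. Since the biseparable set is closed, $\rho_\infty$ remains GME for $r$ near 1, and so does $\rho(t)$. For $N=4$ this agrees with the trapping observed numerically in Ref. [2].

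For $N=3$,

$$\rho_\infty=\tfrac r3(T+D_0+D_3)+\tfrac{1-r}8I,$$

which is fully separable by Eq. (4). Zero discord would require $\rho_\infty=\sum_j|e_j\rangle\langle e_j|\otimes\omega_j$, with orthonormal states $|e_j\rangle$ of qubits 1 and 2 [17]. The block $\langle0|_3\,\rho_\infty|1\rangle_3$ would then be a normal operator. With $|\psi^+\rangle=(|01\rangle+|10\rangle)/\sqrt2$, this block equals

$$\frac{\sqrt2\,r}{24}\left(|\psi^+\rangle\langle00|+|11\rangle\langle\psi^+|\right).$$

It is nonzero and nilpotent, hence not normal. The discord therefore has a positive limit, which corrects the numerical conclusion of Ref. [1].

## V. Conclusions

Common transverse noise leaves both white-noise thresholds of a GHZ state essentially at their initial values. The full-separability threshold is exactly frozen when $N$ is a multiple of four. Negativity and fidelity witnesses miss this stability, and increasingly so as $N$ grows. In the interval (11) the noise removes all negativity but never the entanglement. The complete disentanglement of the W state, on the other hand, is special to three qubits.

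Some questions remain open. We have only bracketed $r_{\rm sep}(\infty)$ when $N>3$ is not a multiple of four, and $r_{\rm bis}(\infty)$ when $N>3$. We do not claim that the exponent in Eq. (7) is optimal. The GHZ discord has been evaluated only for $r=1$.

## Appendix A: Bounds on biseparable states

Let $|\psi\rangle=|a\rangle|b\rangle$ be a product across $A|B$, with $|B|=m\le N/2$. Angle brackets denote expectation values in this state. The first step adapts the Cauchy–Schwarz method of Ref. [14].

**1. An inequality for every cut.** Put $f(\phi)=\langle\phi|^{\otimes(N-m)}|a\rangle$ and $g(\phi)=\langle\phi|^{\otimes m}|b\rangle$. By Eq. (4),

$$|\langle C\rangle|\le\int\frac{d\phi}{2\pi}\,|f(\phi)g(\phi+\pi)|\,|f(\phi+\pi)g(\phi)|\le\int\frac{d\phi}{2\pi}\,|f(\phi)g(\phi+\pi)|^2=\langle Z_BTZ_B\rangle .$$

Two rank-one projectors with overlap $c$ have a sum of norm $1+|c|$. Therefore $D_k+Z_BD_kZ_B\le(1+|c_k(m)|)P_k$, and

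$$\langle C\rangle\le\langle Q\rangle+\sum_kb_k|c_k(m)|\,\langle P_k\rangle,\qquad Q=\sum_kb_k(P_k-D_k)\ge0.\tag{A1}$$

It follows that $\sum_kb_k(1+\gamma_k)P_k-T-C$ has nonnegative expectation in every biseparable state. Its expectation in $\rho_\infty$ is $(1-r)u_N-rv_N$. For $N\ge3$, $Z_B$ takes both signs on strings of weight two, so $\gamma_2<1$ and $v_N>0$. Together with Eq. (5), this proves Eq. (8).

**2. Large cuts.** The vectors $Z_B|+\rangle^{\otimes N}$ are orthonormal as $B$ varies, and $\langle+|^{\otimes N}Z_B|D_k\rangle=\sqrt{b_k}\,c_k(m)$. Bessel's inequality gives $\binom Nm b_kc_k(m)^2\le1$. Since $b_k\le\sqrt{b_k}$, Eq. (A1) yields

$$\langle C\rangle\le\langle Q\rangle+\binom Nm^{-1/2}.\tag{A2}$$

**3. Small cuts.** Let $\Pi$, $\Pi_A$ and $\Pi_B$ project onto the symmetric subspaces of all qubits, of $A$ and of $B$. The projector $L_B=\Pi_A\Pi_B-\Pi$ has rank $m(N-m)$. We claim that

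$$\langle C\rangle\le2^{-N}+4\sqrt{\langle L_B\rangle/\pi}.\tag{A3}$$

First take $|a\rangle$ and $|b\rangle$ symmetric, with single-qubit Bloch vectors $\boldsymbol\alpha$ and $\boldsymbol\beta$. Put $\delta=\langle L_B\rangle=1-\langle\Pi\rangle$. The projector $\Pi$ is bounded by the symmetrizer of one qubit of $A$ with one qubit of $B$. Hence $1-\delta\le(3+\boldsymbol\alpha\cdot\boldsymbol\beta)/4$, that is, $\boldsymbol\alpha\cdot\boldsymbol\beta\ge1-4\delta$.

If $\delta<1/4$, choose $\mathbf n=\boldsymbol\beta/|\boldsymbol\beta|$. Each qubit then points along $-\mathbf n$ with probability at most $2\delta$. The union bound gives

$$1-\left|\langle\mathbf n|^{\otimes N}|\psi\rangle\right|^2\le2N\delta .$$

For $\delta\ge1/4$ this holds trivially for any $\mathbf n$. The two states thus differ by at most $2\sqrt{2N\delta}$ in trace norm.

We have $\|C\|=\max_kb_k\le\sqrt{2/(\pi N)}$. Moreover, $|\langle\mathbf n|\phi\rangle\langle\phi+\pi|\mathbf n\rangle|\le1/2$, so the expectation of $C$ in $|\mathbf n\rangle^{\otimes N}$ has modulus at most $2^{-N}$. This proves Eq. (A3) for symmetric factors.

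For general factors, replace $|\psi\rangle$ by $\Pi_A\Pi_B|\psi\rangle$. This is a product vector of norm at most one, with the same values of $\langle C\rangle$ and $\langle L_B\rangle$. Equation (A3) follows by rescaling.

**4. Combining the cuts.** Suppose that $\rho_\infty$ is biseparable, and set $K=2^{N/2}N^{-3/2}$. Apply Eq. (A2) to the pure components with $\binom Nm>K$, and Eq. (A3) to the others.

At most $NK/2$ sets $B$ are of the second kind. By Eq. (3), each has $\mathrm{Tr}\,\rho_\infty L_B\le2^{-N}N^2/4$. Concavity of the square root then gives

$$\mathrm{Tr}\,\rho_\infty C\le\mathrm{Tr}\,\rho_\infty Q+2^{-N}+K^{-1/2}+\sqrt{\tfrac2\pi N^3K\,2^{-N}}\le\mathrm{Tr}\,\rho_\infty Q+2^{-N}+1.8\,E,$$

where $E=N^{3/4}2^{-N/4}$.

Let $\kappa=\sum_kb_k^2=4^{-N}\binom{2N}N\ge1/(2\sqrt N)$. The sum $\sum_k(-1)^kb_k^2$ is the expectation of $C$ in $|+\rangle^{\otimes N}$, so its modulus is at most $2^{-N}$. Hence

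$$\mathrm{Tr}\,\rho_\infty C\ge r(\kappa-2^{-N}),\qquad\mathrm{Tr}\,\rho_\infty Q=(1-r)(\kappa-2^{-N}).$$

We obtain $(2r-1)\kappa\le2^{1-N}+1.8E\le2E$, where the last step uses $2^NE=(N2^N)^{3/4}>10$. With Eq. (5), this proves Eq. (7).

## Appendix B: Exact three-qubit thresholds

Put $s=(1-r)/r$ and

$$R=8\rho_\infty/r=2D_0+6D_2+sI.$$

Adding the identity preserves both kinds of separability. Sufficiency therefore needs to be shown only at the threshold.

### 1. Full separability

From the explicit form of $M$, we have $(I-M)/2=3D_1+P_2-3D_2+D_3$. Conjugating by the local operator $\mathrm{diag}(1,\lambda^{-1/2})^{\otimes3}$ and multiplying by $\lambda^3$ gives the witnesses

$$W_\lambda=3\lambda^2D_1+\lambda(P_2-3D_2)+D_3,\qquad\lambda>0.$$

Here $\mathrm{Tr}\,W_\lambda R=(3\lambda^2+1)s-12\lambda$. The choice $\lambda=1/\sqrt3$ shows that full separability requires $s\ge2\sqrt3$.

For the converse, average the projector onto the unnormalized vector $\bigotimes_j(|0\rangle+t_j|1\rangle)$ over $U_\phi$ and over permutations. The result is fully separable. It is specified by six numbers: the weight-0 entry, the diagonal and off-diagonal entries of weight 1, those of weight 2, and the weight-3 entry.

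| $(t_1,t_2,t_3)$ | Entries | Coefficient |
|---|---|---|
| $3^{1/4}(1,1,1)$ | $(1;\ \sqrt3,\sqrt3;\ 3,3;\ 3\sqrt3)$ | $2/3$ |
| $(0,\sqrt3,-\sqrt3)$ | $(1;\ 2,-1;\ 3,0;\ 0)$ | $2/\sqrt3$ |
| $(0,0,0)$ | $(1;\ 0,0;\ 0,0;\ 0)$ | $4/3+4/\sqrt3$ |

The weighted sum is $(2+s;\ s,0;\ 2+s,2;\ s)$ with $s=2\sqrt3$. These are the entries of $R$, so $r_{\rm sep}(\infty)=1/(1+2\sqrt3)$.

### 2. Biseparability

The reduction to a single cut follows Ref. [18]. Define

$$|E_1\rangle=\frac{\sqrt2\,|100\rangle-|0,\psi^+\rangle}{\sqrt3},\qquad|E_2\rangle=\frac{|1,\psi^+\rangle-\sqrt2\,|011\rangle}{\sqrt3}.$$

Each $|E_k\rangle$ has weight $k$ and is orthogonal to $|D_k\rangle$.

*Necessity.* Suppose that $R$ is biseparable. Permuting the qubits in each term of its decomposition gives an operator $\sigma$ that is separable across $1|23$. It has the same expectations of $D_k$ and $P_k$ as $R$. Thus

$$\langle D_1|\sigma|D_1\rangle=\langle111|\sigma|111\rangle=s,\qquad\langle D_2|\sigma|D_2\rangle=6+s,\qquad\langle E_k|\sigma|E_k\rangle\le2s .$$

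Since $|0,\psi^+\rangle=(\sqrt2|D_1\rangle-|E_1\rangle)/\sqrt3$, the Cauchy–Schwarz inequality gives $\langle0,\psi^+|\sigma|0,\psi^+\rangle\le8s/3$. Positivity of the partial transpose then requires

$$|\langle1,\psi^+|\sigma|011\rangle|^2\le\langle0,\psi^+|\sigma|0,\psi^+\rangle\,\langle111|\sigma|111\rangle\le8s^2/3 .$$

On the other hand, $|1,\psi^+\rangle=(\sqrt2|D_2\rangle+|E_2\rangle)/\sqrt3$ and $|011\rangle=(|D_2\rangle-\sqrt2|E_2\rangle)/\sqrt3$. Therefore

$$\mathrm{Re}\,\langle1,\psi^+|\sigma|011\rangle\ge\tfrac{\sqrt2}3\left[6-s-\sqrt{s(6+s)}\right].$$

Combining the two estimates gives

$$6-s-\sqrt{s(6+s)}\le2\sqrt3\,s.\tag{B1}$$

The left side decreases with $s$, and equality holds at the value $s_*$ of Eq. (9). Biseparability thus requires $s\ge s_*$.

*Sufficiency.* At $s=s_*$ take

$$\sigma=(2+s)D_0+sD_3+|\chi_1\rangle\langle\chi_1|+|\chi_2\rangle\langle\chi_2|,$$

with

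$$|\chi_1\rangle=\sqrt s\,|D_1\rangle-\sqrt{2s}\,|E_1\rangle,\qquad|\chi_2\rangle=\sqrt{6+s}\,|D_2\rangle+\sqrt{2s}\,|E_2\rangle .$$

Averaging over permutations removes the cross terms and sends $|E_k\rangle\langle E_k|$ to $(P_k-D_k)/2$. The average of $\sigma$ is therefore $R$.

The operator $\sigma$ is supported on $\mathbb C^2\otimes\mathbb C^3$, and its partial transpose has two nondiagonal $2\times2$ blocks.

- The block on $\{|000\rangle,|1,\psi^+\rangle\}$ is positive because $\frac23(2+s)(\sqrt{6+s}+\sqrt s)^2\ge\frac89s^2$.
- The block on $\{|0,\psi^+\rangle,|111\rangle\}$ has diagonal entries $8s/3$ and $s$. Its off-diagonal entry is $\sqrt{8/3}\,s$, by equality in Eq. (B1), so it is also positive.

By Ref. [8], $\sigma$ is separable across $1|23$. Hence $R$ is biseparable, which proves Eq. (9).
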